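\documentclass[12pt,reqno,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\title[A short proof of five-body Dziobek finiteness]{A short proof of finiteness for five-body Dziobek central configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of K.~Liu and Y.~Liu that five
positive masses have, up to similarity, only finitely many nonplanar
Newtonian central configurations.
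The main tool is a signed sum of the Dziobek equations in which all terms
with a vanishing denominator cancel.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Let $x_1,\ldots,x_n$ be distinct points of a Euclidean space carrying masses
$m_i>0$. Denote the mutual distances by $r_{ij}$, the total mass by $m_0$,
and the center of mass by $c$. The points form a
\emph{central configuration} if
\begin{equation}\label{eq:cc}
 \sum_{j\ne i}m_j\frac{x_i-x_j}{r_{ij}^3}=\lambda(x_i-c),
 \qquad 1\le i\le n,
\end{equation}
with a constant $\lambda>0$. Isometries and dilations preserve this
property. The finiteness problem is to decide whether, for given masses,
the labeled central configurations fall into finitely many similarity classes.

In the plane this is Smale's sixth problem. It was solved for four bodies
by Hampton and Moeckel \cite{HM06}, and for five bodies with masses outside
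a set of codimension two by Albouy and Kaloshin \cite{AK12}. The recent
preprints \cite{CT26,LL26a,Tom26} remove that exceptional set.

\emph{Dziobek configurations}, named after \cite{Dzi00}, are those of
affine dimension $n-2$. Their finiteness for generic masses is due to
Moeckel \cite{Moe01}; see Dias \cite{Dia26} for other homogeneous
potentials. For $n=5$, Hampton and Jensen \cite{HJ11} made the genericity
condition explicit, and K.~Liu and Y.~Liu \cite[Thm.~1.1]{LL26b} then showed
that no condition is needed. We give a simpler proof of their theorem.

\begin{theorem}[Main theorem]
\label{thm:main}
Let $m_1,\ldots,m_5$ be arbitrary positive masses. Up to similarity, they
have only finitely many Newtonian central configurations whose affine span
has dimension three.
\end{theorem}

The framework comes from \cite{LL26b}, the only earlier proof known to us.
After scaling, the inverse distances satisfy $u_{ij}^3=1-\delta_i\delta_j$
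for certain numbers $\delta_i$, called Gale coordinates. The five sums
$\sum_{j\ne i}m_j\delta_ju_{ij}^{-2}$ have a common value $\mu$, called the
multiplier, and the potential exceeds $\sum_{i<j}m_im_j$. On a complex
family of solutions with such a potential, one shows that $\mu$ is
constant, that the constant is zero, and that zero is impossible.

The difficulty is that some denominators $u_{ij}$ may tend to zero, at
different rates. In \cite{LL26b} their orders of vanishing are compared
case by case. We cancel these terms instead. The pairs with $u_{ij}\to0$
form a graph, and on a bipartite connected component of this graph one
signed sum of the equations removes all of them (Lemma~\ref{lem:signed}).
If $\delta$ is bounded and $\mu$ is not, the signed sum forces the limit of
$\delta$ to be real, and one inequality then applies to all remaining
graphs. If $\delta$ is unbounded, it gives $\mu\to0$ with no case
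distinction.

The proof therefore needs only limits of sequences. The Nash arc, the
compact Riemann surface and the Galois descent of \cite{LL26b} are not
used. Neither are the estimate for connected graphs, the sextic mass
equation, the order analysis of triple poles, or the classification of
$4\times4$ matrices of cube roots of unity
\cite[Lemmas~2.3, 2.4, 2.7, 2.8]{LL26b}.

Besides the framework, we owe to \cite{LL26b} the graph itself, the use of
$(1+t)^{1/3}\le1+t/3$ against the potential bound, and the idea of
expanding the potential when the graph contains a triangle. The cases of
two and three neighbors in Lemma~\ref{lem:nonzero} adapt
\cite[Lemmas~2.9, 2.10]{LL26b}. Working with sequences on a complex
component of constant potential is the method of \cite{AK12}. All these
steps are proved below; we quote only two textbook facts on algebraic sets.

The equations and the signed sum are derived in Subsection~\ref{sub:setup}.
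Subsections~\ref{sub:bounded} and~\ref{sub:unbounded} study the multiplier
for bounded and unbounded $\delta$, and Subsection~\ref{sub:end} combines
the results.

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Algebraic reduction and the signed sum}
\label{sub:setup}

Fix the five masses and set $W=\sum_{i<j}m_im_j$. Quantities indexed by a
pair are symmetric in the two indices. A set used as a subscript denotes a
sum; for example, $m_A=\sum_{i\in A}m_i$.

We first recall the classical derivation of Dziobek's equations; compare
\cite{Alb03} and \cite[Sec.~2.12]{Moe15}. Take a central configuration
spanning $\R^3$ and dilate it so that $\lambda=m_0$. The solutions of
$\sum_j\Delta_j=0$, $\sum_j\Delta_jx_j=0$ form a line in $\R^5$; let
$\Delta$ span it. Define a symmetric matrix $L$ with zero row sums by
$L_{ij}=m_im_j(1-r_{ij}^{-3})$ for $i\ne j$. Equation \eqref{eq:cc} says
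that $\sum_jL_{ij}x_j=0$. Each row of $L$ is thus a multiple of $\Delta$,
and by symmetry $L=t\Delta\Delta^T$ with $t\in\R$. The sum
\[
 \sum_{j\ne i}\Delta_jr_{ij}^2=\sum_j\Delta_j|x_j|^2
\]
does not depend on $i$. Hence $\sum_{i<j}L_{ij}r_{ij}^2=0$, and
\[
 t|\Delta|^2=\operatorname{tr}L
 =2\sum_{i<j}m_im_j(1-r_{ij}^{-3})(r_{ij}^2-1)>0,
\]
because five points of $\R^3$ cannot have all mutual distances equal to
one. Rescale $\Delta$ so that $t=1$. Then $\delta_i=\Delta_i/m_i$ and
$u_{ij}=1/r_{ij}$ satisfy, for some $\mu$,
\begin{equation}\label{eq:system}
 u_{ij}^3=1-\delta_i\delta_j,\qquad
 \sum_im_i\delta_i=0,\qquad
 \sum_{j\ne i}m_j\delta_ju_{ij}^{-2}=\mu\quad(1\le i\le5).
\end{equation}

Let $V$ be the set of all complex solutions $(\delta,u,\mu)$ of
\eqref{eq:system} with every $u_{ij}\ne0$. It is an affine algebraic set
once the $u_{ij}^{-1}$ are included among the coordinates. Thus it has
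finitely many irreducible components, and each component $Z$ has the
following two properties \cite[(2.31), (2.33), (4.16)]{Mum76}.
\begin{enumerate}
\item[(F1)] The nonsingular points of $Z$ form a connected complex manifold
that is dense in $Z$.
\item[(F2)] A nonconstant polynomial function on $Z$ omits only finitely
many complex values. In particular, a bounded one is constant.
\end{enumerate}

On $V$ define
\[
 \Phi=\sum_{i<j}m_im_ju_{ij},\qquad y_i=m_i\delta_i,\qquad
 w_{ij}=y_iy_ju_{ij}^{-2}=m_im_j(u_{ij}^{-2}-u_{ij}).
\]
Multiplying the last equation of \eqref{eq:system} by $y_i$, and then
summing over $i$, we obtain
\begin{equation}\label{eq:rows}
 \sum_{j\ne i}w_{ij}=\mu y_i,\qquad \sum_{i<j}w_{ij}=0.
\end{equation}

\begin{lemma}[The potential; cf.\ {\cite[Lemma~2]{AK12}, \cite[Lemma~2.1]{LL26b}}]
\label{lem:potential}
On $V$ we have $\Phi=\sum_{i<j}m_im_ju_{ij}^{-2}$, and $\Phi$ is constant on
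each irreducible component. At a point obtained from a central
configuration, $\Phi>W$.
\end{lemma}

\begin{proof}
The first assertion is the second identity in \eqref{eq:rows}. On the
nonsingular part of a component, \eqref{eq:system} gives
\[
 -3\,d\Phi=\sum_im_i\,d\delta_i\sum_{j\ne i}m_j\delta_ju_{ij}^{-2}
 =\mu\,d\Bigl(\sum_im_i\delta_i\Bigr)=0,
\]
so $\Phi$ is constant by (F1). For a central configuration the $u_{ij}$ are
positive and not all equal to one. The inequality of arithmetic and
geometric means then gives
$3\Phi=\sum_{i<j}m_im_j(2u_{ij}+u_{ij}^{-2})>3W$.
\end{proof}

Call a sequence in $V$ \emph{admissible} if $\Phi$ has a constant value
$U_0$ on it, with $|U_0|>W$, and every coordinate converges in
$\CC\cup\{\infty\}$. We suppress the sequence index. The \emph{graph} $G$
of the sequence has vertices $1,\ldots,5$, and $ij$ is an edge when
$u_{ij}\to0$, that is, when $\delta_i\delta_j\to1$. For every other pair
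$u_{ij}^{-2}$ is bounded. Let
\[
 \sigma_i=\sum_{\substack{j\ne i\\ ij\text{ not an edge}}}w_{ij}.
\]

\begin{lemma}[The signed sum]
\label{lem:signed}
If a connected component of $G$ is bipartite, with vertex classes $A$ and
$B$, then
\begin{equation}\label{eq:signed}
 \mu\,(y_A-y_B)=\sigma_A-\sigma_B.
\end{equation}
The case of an isolated vertex, with $B$ empty, is included.
\end{lemma}

\begin{proof}
Add the equations $\sum_{j\ne i}w_{ij}=\mu y_i$ for $i\in A$ and subtract
those for $i\in B$. Each edge of the component occurs once with each sign.
\end{proof}

\subsection{The multiplier for bounded Gale coordinates}
\label{sub:bounded}

\begin{lemma}[The multiplier stays bounded]
\label{lem:bounded}
If $\delta$ is bounded along an admissible sequence, then so is $\mu$.
\end{lemma}

\begin{proof}
Suppose that $\delta_i\to a_i\in\CC$ for all $i$ and that $\mu\to\infty$.
All $u_{ij}$ and $\sigma_i$ are bounded. The last equation of
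\eqref{eq:system} shows that $G$ has no isolated vertex.

\emph{The limit is real.}
Along an edge, $a_ia_j=1$. On a connected component with an odd cycle, the
$a_i$ are therefore all $1$ or all $-1$. On a bipartite component they take
a value $\alpha$ on $A$ and the value $1/\alpha$ on $B$. By
\eqref{eq:signed},
\begin{equation}\label{eq:balance}
 y_A-y_B=O(1/|\mu|),
\end{equation}
so $\alpha^2=m_B/m_A>0$. On every component, then, the $a_i$ are real,
nonzero and of one sign. Since $\sum_im_ia_i=0$, both signs occur. After
relabeling, the components are $\{1,2,3\}$ and $\{4,5\}$. Put
$b_i=m_i|a_i|$ and $b=b_4$. From \eqref{eq:balance} and $\sum_im_ia_i=0$ we get
\[
 b_4=b_5=b,\qquad b_1+b_2+b_3=2b.
\]

\emph{The potential bound.}
On an edge, $m_im_j(|u_{ij}|-1)$ tends to $-m_im_j=-b_ib_j$. For any other
pair its limit is at most $b_ib_j/3$, because
$|1-a_ia_j|^{1/3}\le1+|a_ia_j|/3$. Hence
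\begin{equation}\label{eq:excess}
 0<|U_0|-W\le\frac13\sum_{\text{non-edges}}b_ib_j-\sum_{\text{edges}}b_ib_j.
\end{equation}
The seven pairs meeting $\{4,5\}$ contribute $4b^2/3-b^2=b^2/3$ to the right
side. If $\{1,2,3\}$ is a path with middle vertex $1$, then $b_1=b_2+b_3=b$
by \eqref{eq:balance}, and the right side is $b^2/3+b_2b_3/3-b^2<0$.
So $\{1,2,3\}$ is a triangle. Then $b_i=m_i$ for $i\le3$, and
\eqref{eq:excess} gives
\[
 T:=m_1m_2+m_1m_3+m_2m_3<b^2/3.
\]

\emph{The edge $45$ dominates the triangle.}
Let $\{i,j,k\}=\{1,2,3\}$. By \eqref{eq:rows},
\[
 2w_{ij}=\mu(y_i+y_j-y_k)+O(1),\qquad w_{45}=\mu y_4+O(1).
\]
Thus $|w_{ij}/\mu|\to|b-m_k|$ and $|w_{45}/\mu|\to b$. Here $|b-m_k|>b/3$, since
\[
 (b-m_k)^2=b^2-m_k(m_i+m_j)>b^2-T>2b^2/3.
\]
Also $w_{ij}u_{ij}^2\to m_im_j<b^2/3$ and $w_{45}u_{45}^2\to m_4m_5=b^2$.
Therefore
\[
 \lim|\mu u_{ij}^2|=\frac{m_im_j}{|b-m_k|}<b=\lim|\mu u_{45}^2|.
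\]
Put $\varepsilon=|u_{45}|$, which is positive and tends to zero. We have
$1/|\mu|=O(\varepsilon^2)$, and eventually $|u_{ij}|\le\varepsilon$ on the
triangle, so that
\begin{equation}\label{eq:edge-sum}
 \Bigl|\sum_{\text{edges}}m_im_ju_{ij}\Bigr|\ge(b^2-T)\,\varepsilon.
\end{equation}

The other terms of $\Phi$ cannot compensate for this. On the triangle,
\[
 \delta_i^2=\frac{(1-u_{ij}^3)(1-u_{ik}^3)}{1-u_{jk}^3}=1+O(\varepsilon^3).
\]
Moreover $y_4y_5=b^2+O(\varepsilon^3)$, and $y_4-y_5=O(\varepsilon^2)$ by
\eqref{eq:balance}, so $y_4^2$ and $y_5^2$ are $b^2+O(\varepsilon^2)$.
Squaring and cubing are locally invertible away from zero. It follows that
$\delta_i=a_i+O(\varepsilon^2)$ for all five indices, and then that
$u_{ij}=\lim u_{ij}+O(\varepsilon^2)$ on every non-edge. As $\Phi$ equals
its own limit, the sum in \eqref{eq:edge-sum} is $O(\varepsilon^2)$, a
contradiction.
\end{proof}

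\subsection{The multiplier for unbounded Gale coordinates}
\label{sub:unbounded}

Throughout this subsection we consider an admissible sequence with
$R=\max_i|\delta_i|\to\infty$. After passing to a subsequence, there are
finite limits
\[
 d_i=\lim\frac{\delta_i}{R},\qquad
 p_{ij}=-\lim\frac{m_im_ju_{ij}}{R^{2/3}},
\]
and \eqref{eq:system} gives
\begin{equation}\label{eq:leading}
 p_{ij}^3=(m_i^3d_i)(m_j^3d_j),\qquad \sum_im_id_i=0.
\end{equation}
The set $D=\{i:d_i\ne0\}$ is nonempty, and $p_{ij}\ne0$ exactly when
$i,j\in D$. For such a pair $u_{ij}\to\infty$. Since $p_{ij}=0$ on edges
and $u_{ij}^{-2}$ is bounded on non-edges,
\[
 \frac{\sigma_i}{R^{2/3}}\longrightarrow\rho_i:=\sum_{j\ne i}p_{ij}.
\]
A \emph{cluster} is a nonempty intersection of $D$ with a connected
component of $G$.

\begin{lemma}[The multiplier tends to zero]
\label{lem:decay}
Let $A$ be a cluster and $k\in A$. Then $d_i=d_k$ for all $i\in A$, and
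\[
 R^{1/3}\mu\longrightarrow\frac{\rho_A}{m_Ad_k}.
\]
In particular, $\mu\to0$.
\end{lemma}

\begin{proof}
Follow a walk in $G$ from $k$ to a vertex $i$. If its length is even, then
$\delta_i/\delta_k\to1$, so $d_i=d_k$. If its length is odd, then
$\delta_i\delta_k\to1$, so $\delta_i\to0$ and $d_i=\rho_i=0$. The component
of $k$ is therefore bipartite, with $A$ as one class and the other class
$B$ disjoint from $D$. Divide \eqref{eq:signed} by $R^{2/3}$ and use
$(y_A-y_B)/R\to m_Ad_k\ne0$.
\end{proof}

\begin{lemma}[The multiplier is not identically zero]
\label{lem:nonzero}
The multiplier cannot vanish at every term of the sequence.
\end{lemma}

\begin{proof}
Suppose it does. By Lemma~\ref{lem:decay}, $\rho_A=0$ for every cluster $A$.
There are at least two clusters, because $d_i$ is constant on a cluster and
$\sum_im_id_i=0$. We relabel the bodies as convenient.

If $D=\{1,2\}$, then $p_{12}=\rho_1=0$. If $D=\{1,2,3\}$, we may take
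$\{3\}$ to be a cluster, and then $2p_{12}=\rho_1+\rho_2-\rho_3=0$. Both
contradict $p_{12}\ne0$. If $D$ contains every index, then
$U_0=\sum_{i<j}m_im_ju_{ij}^{-2}\to0$, which is also impossible.

Thus $D=\{1,2,3,4\}$, and every edge contains the vertex $5$. Let $N$ be the
set of its neighbors. The clusters are $N$, if it is nonempty, and the
single points of $D\setminus N$. In particular $|N|\le3$.

\emph{At most two neighbors.}
Let $N\subseteq\{1,2\}$. Then $\rho_1+\rho_2=\rho_3=\rho_4=0$, so
\[
 2(p_{12}-p_{34})=\rho_1+\rho_2-\rho_3-\rho_4=0.
\]
Put $q=|p_{12}|=|p_{34}|>0$. By \eqref{eq:leading},
\begin{equation}\label{eq:products}
 |p_{13}p_{24}|=|p_{14}p_{23}|=|p_{12}p_{34}|=q^2.
\end{equation}
We claim that $|p_{ij}|=q$ for all six pairs in $D$. If $|N|\le1$, every
$\rho_i$ vanishes. Then also $p_{13}=p_{24}$ and $p_{14}=p_{23}$, and the
claim follows from \eqref{eq:products}. If $N=\{1,2\}$, then $d_1=d_2$. For
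$k=3,4$, the ratio $p_{1k}/p_{2k}$ then has a positive cube, so its argument
is $0$ or $\pm2\pi/3$. Together with $\rho_k=0$ this yields
\[
 q^2=|p_{1k}+p_{2k}|^2\ge|p_{1k}p_{2k}|+\bigl(|p_{1k}|-|p_{2k}|\bigr)^2.
\]
The two numbers $|p_{1k}p_{2k}|$ have product $q^4$ by \eqref{eq:products}.
Both must therefore equal $q^2$, and $|p_{1k}|=|p_{2k}|=q$, as claimed.

Three complex numbers of equal modulus and zero sum have the same cube.
Apply this to $\rho_3=p_{13}+p_{23}+p_{34}$ and
$\rho_4=p_{14}+p_{24}+p_{34}$. By \eqref{eq:leading}, the four numbers
$m_i^3d_i$, $i\in D$, have a common value $e\ne0$. But then
$\sum_im_id_i=e\sum_{i\in D}m_i^{-2}\ne0$, contrary to \eqref{eq:leading}.

\emph{Three neighbors.}
Let $N=\{1,2,3\}$, so that $u_{15},u_{25},u_{35}$ and $\delta_5$ tend to
zero. With $\mu=0$, the identities \eqref{eq:rows} give
$\sum_{i<j\le4}w_{ij}=0$, that is,
\[
 \sum_{i<j\le4}m_im_ju_{ij}=\sum_{i<j\le4}m_im_ju_{ij}^{-2}\longrightarrow0.
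\]
Hence $m_4m_5u_{45}\to U_0$. On the other hand, \eqref{eq:system} gives
$\sum_{i\le4}m_iu_{i5}^3=m_D+m_5\delta_5^2$, so $u_{45}^3\to m_D/m_4>1$.
Consequently
\[
 |U_0|=m_4m_5(m_D/m_4)^{1/3}<m_5m_D<W,
\]
contrary to admissibility.
\end{proof}

\subsection{Conclusion of the proof}
\label{sub:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $V$ has only finitely many points with $|\Phi|>W$. This
suffices: by Lemma~\ref{lem:potential} every nonplanar central configuration
with $\lambda=m_0$ gives such a point, and the distances $r_{ij}=1/u_{ij}$
determine the configuration up to isometry.

Otherwise some infinite irreducible component $Z$ of $V$ contains such a
point. By Lemma~\ref{lem:potential}, every sequence in $Z$ has an admissible
subsequence. Lemmas~\ref{lem:bounded} and~\ref{lem:decay} exclude
$\mu\to\infty$ along it. Thus $\mu$ is bounded on $Z$, hence constant by (F2).

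At most $3^{10}$ points of $V$ share the same $\delta$. Some $\delta_i$ is
therefore nonconstant on $Z$, hence unbounded by (F2). Choose an admissible
sequence in $Z$ with $\delta_i\to\infty$. The constant $\mu$ is zero by
Lemma~\ref{lem:decay} and nonzero by Lemma~\ref{lem:nonzero}, a
contradiction.
\end{proof}

\begin{remark}
The same proof applies to noncollinear configurations of four bodies in the
plane. In Lemma~\ref{lem:bounded} the graph then consists of two disjoint
edges, all $b_i$ equal $b$, and the right side of \eqref{eq:excess} is
$4b^2/3-2b^2<0$. The proof of Lemma~\ref{lem:nonzero} ends with its second
paragraph. Since the collinear configurations are classically finite in
number, this recovers the finiteness theorem of \cite{HM06}, though not its
numerical bounds.
\end{remark}

\end{document}
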